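\documentclass[aps,prd,onecolumn,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{hyperref}
\allowdisplaybreaks
\newcommand{\dd}{{\rm d}}
\newcommand{\cO}{{\cal O}}
\newcommand{\cR}{{\cal R}}
\newcommand{\tf}[1]{\langle #1\rangle}

\begin{document}

\title{What is the membrane of a spinning dark compact object?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rotation changes the way in which a dissipative body responds to radiation. Merger remnants spin rapidly, but the description of horizonless remnants by a fictitious viscous membrane has been developed only to first order in the spin. Here we construct it for a Kerr exterior with any subextremal spin, without expanding in the spin or in the compactness. The membrane is an explicit algebraic surface, uniquely fixed by its equatorial radius. It exists if and only if this radius lies outside the band between the prograde and retrograde light rings, and its pressure is necessarily anisotropic. We derive the boundary conditions for gravitational perturbations and an exact absorption law, which shows that superradiance is controlled by the angular velocity of the membrane. For ultracompact objects the boundary conditions reduce to a closed relation between Teukolsky amplitudes, with an explicit reflection matrix in which the interior enters only through the shear viscosity. This gives a range of viscosities, valid at every spin, for which no echo mode can cross the threshold of the ergoregion instability.
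\end{abstract}

\maketitle

\section{Introduction}

In 1971 Zel'dovich pointed out that an absorbing cylinder becomes an amplifier when it rotates fast enough~\cite{Zeldovich}. The same interplay of dissipation and rotation shapes the response of a black hole~(BH) to gravitational waves~(GWs)~\cite{TP,Superradiance}. It also affects the quasinormal modes~(QNMs) emitted in the ringdown of a merger remnant~\cite{BCS}, whose dimensionless spin is typically close to $0.7$. Ringdown tests of horizonless alternatives to BHs~\cite{CP} therefore need models that remain valid at large spin.

A general parametrization of such objects was proposed by Maggio, Buoninfante, Mazumdar, and Pani~\cite{MBMP}, building on the BH membrane paradigm~\cite{Damour,PT} and on Ref.~\cite{OWA}. They replaced the interior of a spherical object with a fictitious viscous fluid at its surface. Their main result is a pair of boundary conditions for GWs, which depend on the radius and on the shear and bulk viscosities. They also found that the light ring is a special radius for the membrane. The framework has since been applied to tidal deformations~\cite{Love}, and Saketh and Maggio extended it to first order in the spin~\cite{SM}. To our knowledge it has not been taken beyond that order.

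A complementary approach is due to Chen, Wang, and Chen~\cite{CWC}. They allowed for arbitrary spin but considered only surfaces very close to the would-be horizon, and they converted a prescribed local reflectivity into a condition on the Teukolsky amplitudes. They showed that the reflection depends on the parity and mixes different multipoles. Conditions of this kind, with the mixing neglected, have recently been applied to GW250114~\cite{PSS}. In this approach the reflectivity and the shape of the surface are inputs, and are not derived from junction conditions.

In this paper we extend the boundary conditions of Refs.~\cite{MBMP,SM} to arbitrary subextremal spin and finite distance from the horizon. We classify the equilibrium membranes of the Kerr metric, finding two obstructions that cannot be seen at first order in the spin. We then derive the boundary conditions and an exact absorption law. Finally, we show that in the ultracompact limit the junction conditions determine both inputs of Ref.~\cite{CWC}. All results are analytical, and we set $G=c=1$.

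\section{Membrane paradigm for spinning compact objects}

\subsection{Setup}

As in Ref.~\cite{MBMP}, the extrinsic curvature on the inner side of the membrane is set to zero. The junction condition is then
\begin{equation}
Kh_{ab}-K_{ab}=8\pi T_{ab}\,, \label{junction}
\end{equation}
where $h_{ab}$ is the induced metric and $K_{ab}$ is the extrinsic curvature associated with the outward unit normal $n^\mu$. We take
\begin{equation}
T_{ab}=\rho u_au_b+(p-\zeta\Theta)\gamma_{ab}+\Pi_{ab}-2\eta\sigma_{ab}\,. \label{T}
\end{equation}
Here $\rho$ and $p$ are the density and the mean pressure, $\gamma_{ab}=h_{ab}+u_au_b$, and $\Theta$ and $\sigma_{ab}$ are the expansion and the shear of the velocity $u^a$. The shear viscosity $\eta>0$ and the bulk viscosity $\zeta$ are real constants, and we define
\begin{equation}
\nu\equiv\eta/\eta_{\rm BH}=16\pi\eta\,.
\end{equation}
The only addition to the model of Refs.~\cite{MBMP,SM} is the elastic stress $\Pi_{ab}$, which is traceless and orthogonal to $u^a$. We shall see that it cannot be avoided.

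\subsection{Background geometry}\label{sec:bg}

We assume that the exterior is the Kerr metric with $0<a<M$,
\begin{equation}
\dd s^2=-\frac{\Delta}{\Sigma}(\dd t-a\sin^2\theta\,\dd\varphi)^2+\frac{\sin^2\theta}{\Sigma}\left[(r^2+a^2)\dd\varphi-a\,\dd t\right]^2+\frac{\Sigma}{\Delta}\dd r^2+\Sigma\,\dd\theta^2\,,
\end{equation}
where $\Sigma=r^2+a^2\cos^2\theta$ and $\Delta=r^2-2Mr+a^2=(r-r_+)(r-r_-)$. We write $\Omega_H=a/(2Mr_+)$ and $\kappa=(r_+-r_-)/(4Mr_+)$, and define the tortoise coordinate by $\dd x/\dd r=(r^2+a^2)/\Delta$.

The membrane is a smooth surface $r=r_m(\theta)>r_+$, with equatorial radius
\begin{equation}
R\equiv r_m(\pi/2)=r_+(1+\epsilon)\,.
\end{equation}
In equilibrium the fluid moves on circles around the axis and is free of viscous stress, so it rotates rigidly:
\begin{equation}
u=\xi/N\,,\qquad \xi=\partial_t+\Omega\,\partial_\varphi\,,\qquad N^2=-\xi^\mu\xi_\mu\,,\qquad \Omega={\rm const}\,.
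\end{equation}
We complete $u$ to an orthonormal frame on the membrane with two vectors $e_A$, where $e_1$ is meridional and $e_2$ is azimuthal. The background junction condition is solved exactly in Appendix~\ref{app:bg}, with the following results.

\emph{(i) Existence.} An equilibrium membrane exists if and only if
\begin{equation}
R(R-3M)^2>4Ma^2\,. \label{band}
\end{equation}
Equality holds at the two equatorial light rings~\cite{BPT}. Thus $R$ must lie either inside the prograde light ring or outside the retrograde one. Otherwise the left-hand side of Eq.~\eqref{junction} has no timelike eigenvector at the equator, whatever the shape of the surface, and the fluid has no rest frame.

\emph{(ii) Uniqueness and shape.} For each allowed $R$ there is exactly one membrane. Its angular velocity is
\begin{equation}
\Omega=\frac{a}{a^2+\beta}\,,\qquad \beta=\frac{R^2(3M-R+d)}{2M}\,,\qquad d=(3M-R)\sqrt{1-\frac{4Ma^2}{R(R-3M)^2}}\,, \label{Omega}
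\end{equation}
and $r_m(\theta)$ is the only root larger than $r_+$ of the cubic
\begin{equation}
{\cal C}\equiv(\beta+a^2)\,r\Sigma+M\left[\beta^2-3\beta r^2-(r^2+\beta)a^2\cos^2\theta\right]=0\,. \label{cubic}
\end{equation}
The vector $\xi$ is timelike on the whole surface. One has $\Omega>\Omega_H$ on the inner branch ($R<3M$) and $\Omega<0$ on the outer branch ($R>3M$). Equation~\eqref{junction} then gives
\begin{equation}
8\pi\rho=-K_{CC}\,,\qquad 8\pi p=-K_{uu}+\tfrac12K_{CC}\,,\qquad 8\pi\Pi_{AB}=-K_{\tf{AB}}\,. \label{rhop}
\end{equation}
Subscripts denote frame components, repeated capital indices are summed, and angular brackets denote the symmetric traceless part.

\emph{(iii) Anisotropy.} The two principal pressures differ on every such membrane. At the equator, $p_1-p_2$ is nonzero and has the sign of $3M-R$. Hence \emph{no isotropic viscous fluid in stationary circular motion can bound a Kerr exterior with $0<a<M$.} For small spin the equatorial value is
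\begin{equation}
p_1-p_2=\frac{5a^2\sqrt{1-2M/R}}{24\pi R^2(3M-R)}+\cO(a^4)\,, \label{aniso-slow}
\end{equation}
which explains why $\Pi_{ab}$ was not needed in Ref.~\cite{SM}. Related constraints on rigid rotation, isotropy, and the exterior multipoles have been studied for material shells with a prescribed interior~\cite{dlCI,PB,DG}.

To first order in the spin, Eq.~\eqref{Omega} gives $\Omega=Ma/[R^2(3M-R)]$, in agreement with Ref.~\cite{SM}. The pole of this expression signals that rotation opens the special radius $R=3M$ into a forbidden band. For $a=0.7M$ the band is $0.17\lesssim\epsilon\lesssim1.17$. A large part of the range $0.01\leq\epsilon\leq1$ explored in Ref.~\cite{MBMP} therefore has no counterpart at the spin of a typical remnant. This restricts the fluid description, and does not by itself exclude objects of that size.

For $\epsilon\to0$ at fixed spin,
\begin{equation}
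r_m=r_+\left[1+\epsilon F(\theta)\right]+\cO(\epsilon^2)\,,\qquad
F=\sqrt{\frac{3(r_+^2+a^2\cos^2\theta)}{3r_+^2-a^2\cos^2\theta}}\,,\qquad
\frac{\Omega}{\Omega_H}=1+\frac{3r_+\epsilon^2}{2(r_+-M)}+\cO(\epsilon^3)\,. \label{shape}
\end{equation}
Neither the radius nor the redshift is constant on this surface.

\subsection{Linear perturbations \& boundary conditions}

Consider a vacuum perturbation $\delta g_{\mu\nu}\propto e^{-i\omega t+im\varphi}$, for instance one reconstructed from solutions of the Teukolsky equation~\cite{Teukolsky,Chrzanowski,Ori,BGL}. Its frequency in the frame of the membrane is
\begin{equation}
k=\omega-m\Omega\,,
\end{equation}
which we assume to be nonzero. If $X^\mu$ is the displacement of the fluid elements, the metric perturbation in comoving coordinates~\cite{FS} is $H_{\mu\nu}=\delta g_{\mu\nu}+2\nabla_{(\mu}X_{\nu)}$. The extrinsic curvature changes by
\begin{equation}
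\delta K_{ab}=\tfrac12H_{nn}K_{ab}+\tfrac12n^\mu\left(\nabla_\mu H_{ab}-\nabla_aH_{b\mu}-\nabla_bH_{a\mu}\right), \label{dK}
\end{equation}
where $\nabla$ is the Kerr covariant derivative and the indices $a,b$ are projected on the membrane. For the elastic response we take
\begin{equation}
\delta p=-\tfrac12(\rho+p)c_s^2H_{CC}\,,\qquad \delta\Pi_{AB}=-\tfrac12\Pi_{AB}H_{CC}\,, \label{eos}
\end{equation}
where $c_s(\theta)$ is the sound speed. The second relation states that each fluid element carries its anisotropic stress, diluted by the change in area. At $a=0$, Eq.~\eqref{eos} is the barotropic law of Ref.~\cite{MBMP}.

As shown in Appendix~\ref{app:pert}, the linearized junction condition is equivalent to
\begin{align}
\delta K_{uA}+K_{uu}H_{uA}&=0\,, \label{BC-M}\\
\delta K_{uu}+K_{uu}H_{uu}-\tfrac12\left(\delta K_{CC}-K_{CD}H_{CD}\right)&=4\pi\left[(\rho+p)c_s^2-\frac{ik\zeta}{N}\right]H_{CC}\,, \label{BC-P}\\
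\delta K_{\tf{AB}}-K_{C\langle A}H_{B\rangle C}+\tfrac12K_{\tf{AB}}H_{CC}&=-\frac{8\pi ik\eta}{N}H_{\tf{AB}}\,, \label{BC-S}
\end{align}
evaluated on the surface~\eqref{cubic}. The three equations~\eqref{BC-M} and~\eqref{BC-P} govern the three components of $X^\mu$ orthogonal to $u^\mu$. The two equations~\eqref{BC-S} are then the boundary conditions for the two GW polarizations.

Equations~\eqref{Omega}, \eqref{cubic}, and~\eqref{BC-M}--\eqref{BC-S} are our main result. They hold at every subextremal spin and at every radius for which a membrane exists. They preserve $m$ and the equatorial parity, but couple different multipoles.

\subsection{Effective viscosity, superradiance, and reflectivity}

Despite this coupling, the absorption by the object obeys a simple law. For real $\omega$, the time-averaged GW energy fluxes at infinity satisfy (Appendix~\ref{app:flux})
\begin{equation}
\dot E_{\rm in}-\dot E_{\rm out}=\frac{\omega(\omega-m\Omega)}{8}\oint\left(2\eta\,|H_{\tf{AB}}|^2+\zeta\,|H_{CC}|^2\right)\dd A\,, \label{flux}
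\end{equation}
where $\dd A$ is the area element in the rest frame of the fluid. This identity is exact in the spin and in the compactness. For $\zeta\geq0$, amplification requires $\omega(\omega-m\Omega)<0$, and in that range every wave that shears the membrane is amplified. As for Zel'dovich's cylinder, no ergoregion is needed. The superradiant range is wider than that of a Kerr BH on the inner branch, whereas on the outer branch it consists of counter-rotating waves.

Let us now take $\epsilon\to0$ at fixed spin, frequency, and viscosities, so that $k\to\omega-m\Omega_H$. We assume that $N^2c_s^2$ tends to a smooth positive function $v^2(\theta)$. The equation of state of Ref.~\cite{MBMP} has $v^2=1/4$. Near the membrane, the strain is the sum of two traceless waves, $H^{\rm in}_{AB}\propto e^{-ikx}$ and $H^{\rm out}_{AB}\propto e^{ikx}$. In Appendix~\ref{app:limit} we eliminate the displacement and obtain, at each point of the membrane,
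\begin{equation}
H^{\rm out}_{AB}=\cR\,H^{\rm in}_{AB}+\cO(\epsilon)\,,\qquad \cR=\frac{1-\nu}{1+\nu}\,. \label{R}
\end{equation}
This holds away from the sound resonances of the membrane and from a few other exceptional frequencies listed in the appendix. The bulk viscosity, the sound speed, and the anisotropy all drop out. The relation between reflectivity and viscosity found for static objects~\cite{OWA,MBMP} is therefore valid at \emph{any} spin, provided that it is applied to the local strain.

To express this result through the Teukolsky function, let $\Gamma=r+ia\cos\theta$ and write the Weyl scalar in the Kinnersley tetrad near $r_+$ as
\begin{equation}
\bar\Gamma^4\psi_4\sim e^{-i\omega t+im\varphi}\sum_\ell S_\ell(\theta)\left(A^{\rm in}_\ell\Delta^2e^{-ikx}+A^{\rm out}_\ell e^{ikx}\right). \label{psi4}
\end{equation}
The $S_\ell$ are the spheroidal harmonics of spin weight $-2$, normalized by $\int_{-1}^1 S_\ell S_{\ell'}\,\dd\cos\theta=\delta_{\ell\ell'}$. Let the metric perturbation have parity ${\cal P}=\pm1$ under $\theta\to\pi-\theta$. Then ${\cal P}_\ell\equiv(-1)^{\ell+m}{\cal P}$ is $+1$ for polar multipoles and $-1$ for axial ones. With $w=k/\kappa$ and $x_R=x(R)$, Eq.~\eqref{R} becomes (Appendix~\ref{app:teuk})
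\begin{equation}
A^{\rm out}_\ell=\cR\,e^{-2ikx_R}\sum_{\ell'}U_{\ell\ell'}\,{\cal T}_{\ell'}A^{\rm in}_{\ell'}\,, \label{BC-Teuk}
\end{equation}
where
\begin{align}
{\cal T}_\ell&=-\frac{(r_+-r_-)^4\,iw(1-iw)^2(2-iw)}{{\cal P}_\ell D_\ell+12iM\omega}\,, \label{calT}\\
U_{\ell\ell'}&=\int_{-1}^1S_\ell S_{\ell'}\left(\frac{r_+-ia\cos\theta}{r_++ia\cos\theta}\right)^2F(\theta)^{-iw}\,\dd\cos\theta\,. \label{U}
\end{align}
Here $D_\ell$ is the angular Teukolsky-Starobinsky constant~\cite{TP}. In terms of the separation constant $\lambda$, which equals $(\ell-1)(\ell+2)$ at $a\omega=0$,
\begin{equation}
D_\ell^2=\lambda^2(\lambda+2)^2+8a\omega(m-a\omega)\lambda(5\lambda+6)+96a^2\omega^2\lambda+144a^2\omega^2(m-a\omega)^2\,, \label{D}
\end{equation}
and we take the branch that is positive at $a\omega=0$.

The parity dependence and the squared phase factor in Eq.~\eqref{U} are the kinematical effects identified in Ref.~\cite{CWC}. The junction conditions supply the reflectivity $\cR$ and the shape $F$. In Appendix~\ref{app:checks} we recover the axial boundary condition of Ref.~\cite{MBMP} at any radius, and the ultracompact axial condition of Ref.~\cite{SM} at first order in the spin.

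\section{Ringdown \& QNM spectrum}

In this section we discuss the ultracompact problem defined by Eq.~\eqref{BC-Teuk}.

\subsection{GW echoes and multipole mixing}

For $\eta=\eta_{\rm BH}$ the boundary condition is $A^{\rm out}_\ell=0$, and the spectrum is that of a Kerr BH. For other viscosities, define
\begin{equation}
{\cal S}_\ell(\omega)={\cal T}_\ell A^{\rm in}_\ell/A^{\rm out}_\ell\,,
\end{equation}
evaluated on the radial solution that is purely outgoing at infinity. This is the strain reflection coefficient of the potential barrier, seen from the inside. The QNMs are the frequencies at which
\begin{equation}
A^{\rm out}=\cR\,e^{-2ikx_R}\,U{\cal S}\,A^{\rm out}\,,\qquad {\cal S}={\rm diag}({\cal S}_\ell)\,, \label{QNM}
\end{equation}
has a nonzero square-summable solution. The operator on the right-hand side maps one echo to the next. Since $x_R<0$, an eigenvalue $\Lambda(\omega)$ of $U{\cal S}$ gives the implicit equations
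\begin{equation}
\omega_R=m\Omega_H+\frac{2\pi n-\arg(\cR\Lambda)}{2|x_R|}\,,\qquad \omega_I=\frac{\ln|\cR\Lambda|}{2|x_R|}\,,\qquad n\in\mathbb{Z}\,,
\end{equation}
for the real and imaginary parts of the frequency. The two parities obey different equations, because the polar and axial values of ${\cal S}_\ell$ have the ratio $-(D_\ell-12iM\omega)/(D_\ell+12iM\omega)$. This extends the mode doublets of Refs.~\cite{MBMP,SM} (see also Ref.~\cite{CWC}).

For real $\omega$ the $S_\ell$ form a real orthonormal basis and the kernel in Eq.~\eqref{U} is a pure phase, so $U$ is unitary. A fraction $1-|U_{\ell\ell}|^2$ of the energy reflected from the multipole $\ell$ is transferred to other multipoles. For small spin the phase is $-2(a/M)\cos\theta+\cO(a^2)$, and to leading order this fraction is the variance of the phase in the weight $S_\ell^2$. For $\ell=m=2$ one has $S_2^2\propto(1+\cos\theta)^4$, the variance of $\cos\theta$ is $5/63$, and
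\begin{equation}
1-|U_{22}|^2=\frac{20}{63}\frac{a^2}{M^2}+\cO(a^3)\,.
\end{equation}
The leading term is about $16\%$ at $a=0.7M$, for any viscosity. This suggests that the mixing should be kept in echo templates.

\subsection{Onset of the ergoregion instability}

A mode that passes from damping to growth must have a real frequency at the transition. For $\zeta\geq0$, setting $\dot E_{\rm in}=0$ in Eq.~\eqref{flux} shows that a radiating mode of this kind satisfies $\omega(\omega-m\Omega)<0$, at any compactness.

In the ultracompact problem we can say more. For real $\omega$, flux conservation implies that the barrier has the same energy reflection coefficient on its two sides. Hence $|{\cal S}_\ell|^2=1+Z_\ell$, where $Z_\ell(\omega)$ is the amplification factor of a Kerr BH~\cite{TP}. Taking the norm of Eq.~\eqref{QNM} and using the unitarity of $U$, we obtain
\begin{equation}
\frac{4\nu}{(1-\nu)^2}=\frac{\sum_\ell Z_\ell|A^{\rm out}_\ell|^2}{\sum_\ell|A^{\rm out}_\ell|^2}\,. \label{marginal}
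\end{equation}

For $a\neq0$ the right-hand side is \emph{strictly} smaller than $\max_\ell Z_\ell$. Indeed, $Z_\ell\to0$ as $\ell\to\infty$, so equality would require $A^{\rm out}$ to contain only finitely many multipoles. By Eq.~\eqref{QNM}, the kernel in Eq.~\eqref{U} would then be a ratio of two finite sums of harmonics. Such a ratio is meromorphic in $\cos\theta$, since the $S_\ell$ are entire functions up to a common prefactor. However, $F^{-iw}$ has branch points for real $w\neq0$.

Let $Z_{\max}$ be the largest amplification factor at the given spin. It follows that Eq.~\eqref{QNM} has no real-frequency solution when
\begin{equation}
\nu_c\leq\frac{\eta}{\eta_{\rm BH}}\leq\frac1{\nu_c}\,,\qquad \nu_c=\frac{\sqrt{1+Z_{\max}}-1}{\sqrt{1+Z_{\max}}+1}\,. \label{window}
\end{equation}
This is the quenching criterion $\cR^2(1+Z_{\max})\leq1$, obtained in Ref.~\cite{MCDP} for uncoupled multipoles. Equation~\eqref{marginal} shows that it survives the mixing, and that a marginal mode never saturates it. With the value $Z_{\max}\approx1.38$ found numerically in Ref.~\cite{TP} near extremality, Eq.~\eqref{window} holds at all spins for $0.22\leq\eta/\eta_{\rm BH}\leq4.6$.

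\section{Concluding remarks}

The viscous membrane of a dark compact object can be constructed exactly in the spin. Rotation fixes its shape and angular velocity, forces its pressure to be anisotropic, and excludes equatorial radii between the two light rings. At all other radii the boundary conditions are Eqs.~\eqref{BC-M}--\eqref{BC-S}, and the absorption is given by Eq.~\eqref{flux}. In the ultracompact limit, the shear viscosity is the only material parameter that survives.

These results have some limitations. The Kerr exterior is an assumption, and an isotropic membrane might exist for an exterior with different multipole moments. The response of $\Pi_{ab}$ in Eq.~\eqref{eos} is a minimal choice, although the background does not depend on it and Eq.~\eqref{flux} holds for any elastic energy. The limit $\epsilon\to0$ is taken in the boundary conditions multipole by multipole, and we have not proved that the spectrum at finite $\epsilon$ converges. Equation~\eqref{window} excludes marginal modes of the limiting problem. It is not a complete stability proof, and it does not cover the sound modes of the membrane.

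Finally, we have not computed QNM frequencies or new observational bounds. Solving Eqs.~\eqref{BC-M}--\eqref{BC-S} numerically would allow the compactness constraints of Refs.~\cite{MBMP,SM} to be derived at the measured spin of a remnant.

\appendix

\section{Spinning membrane paradigm}

\subsection{Unperturbed background}\label{app:bg}

The symmetry $(t,\varphi)\to(-t,-\varphi)$ implies that $K_{ab}$ has no mixed components between $e_1$ and the Killing plane spanned by $\partial_t$ and $\partial_\varphi$. A circular flow with angular velocity $\Omega(\theta)$ has $\Theta=0$, and its only shear component is $\sigma_{12}\propto\dd\Omega/\dd\theta$. For an isotropic fluid with $\eta\neq0$, rigid rotation is therefore a consequence of Eq.~\eqref{junction}. For rigid rotation, Eq.~\eqref{junction} holds if and only if $\xi$ is a timelike eigenvector of $K_{ab}$ and the stresses are those of Eq.~\eqref{rhop}.

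\subsubsection{Reduction to an algebraic equation}

Let $c=\cos\theta$, $P=1-a\Omega(1-c^2)$, and $Q=\Omega(r^2+a^2)-a$. Then $j\equiv\xi_\varphi=(1-c^2)E/\Sigma$ and $N^2=G/\Sigma$, with
\begin{equation}
E=a\Delta P+(r^2+a^2)Q\,,\qquad G=\Delta P^2-(1-c^2)Q^2\,.
\end{equation}
Using $(r^2+a^2)P+a(1-c^2)Q=\Sigma$ and $Q=\Omega\Sigma-aP$, one finds
\begin{align}
G\partial_rE-E\partial_rG&=-2(r-M)PQ\Sigma+2r\left[\Delta P(Q+\Omega\Sigma)+a(1-c^2)Q^2\right]\nonumber\\
&=2r\Omega\Sigma^2+2MP\left[\Omega\Sigma(\Sigma-4r^2)+aP(2r^2-\Sigma)\right],\\
G\partial_c\left[(1-c^2)E\right]-(1-c^2)E\partial_cG&=-2c\Delta\left(\Omega\Sigma^2-2MarP^2\right).
\end{align}
These identities can be written as
\begin{equation}
N^2\partial_rj-j\partial_rN^2=(1-c^2)\partial_c\Phi\,,\qquad N^2\partial_cj-j\partial_cN^2=-\Delta\,\partial_r\Phi\,, \label{twist}
\end{equation}
where
\begin{equation}
\Phi=2cW\,,\qquad W=\frac{MaP^2}{\Sigma}+\Omega(r-3M)+Ma\Omega^2(3-c^2)\,. \label{W}
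\end{equation}
The function $\Phi$ is the twist potential~\cite{Ernst,Geroch} of $\xi$.

On the Killing plane, $K_{ij}=\frac12n^\mu\partial_\mu g_{ij}$. Thus $\xi$ is an eigenvector if and only if $n^\mu(N^2\partial_\mu j-j\partial_\mu N^2)=0$. Since $n\propto\Delta\partial_r-(1-c^2)(\dd r_m/\dd c)\partial_c$, Eq.~\eqref{twist} turns this condition into $\dd\Phi/\dd c=0$ along the surface. As $\Phi$ vanishes at the equator, the membrane must satisfy $W=0$. This excludes $\Omega=0$. Writing $\Omega=a/(a^2+\beta)$ gives $a\Sigma W=\Omega^2{\cal C}$, which proves Eq.~\eqref{cubic}.

\subsubsection{Existence and uniqueness}

At the equator, the eigenvector condition is $W=0$ for any shape of the surface, i.e.,
\begin{equation}
M\beta^2+R^2(R-3M)\beta+a^2R^3=0\,. \label{quadratic}
\end{equation}
If the discriminant is negative, there is no real eigenvector in the Killing plane. If it vanishes, there is a single eigendirection. This direction is null, because the orthogonal complement of an eigendirection is also an eigendirection. Condition~\eqref{band} is therefore necessary.

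When Eq.~\eqref{band} holds there are exactly two eigendirections, one timelike and one spacelike. The root of larger modulus has $\Omega\to0$ as $a\to0$, so by continuity it is the timelike one on both branches. This gives Eq.~\eqref{Omega}. The product of the roots implies
\begin{equation}
|\beta|>a\sqrt{R^3/M}>a^2r_+/M>a^2\,. \label{betabound}
\end{equation}

On the inner branch $\beta>0$, and we use the identity
\begin{equation}
{\cal C}=M(r-r_+)^2\left[r_+(2r+r_+)-a^2c^2\right]+(\beta-r_+^2)\left[r\Sigma+M(\beta+r_+^2-3r^2-a^2c^2)\right]. \label{Csplit}
\end{equation}
At $r=r_+$ the last bracket equals $M\beta-a^2r_++(r_+-M)a^2c^2$, which is positive by Eq.~\eqref{betabound}. As $R\to r_+$, Eq.~\eqref{Omega} gives $\beta\to r_+^2$, and this bracket tends to $(r_+-M)(r_+^2+a^2c^2)$. Solving ${\cal C}=0$ at the equator then gives
\begin{equation}
\beta=r_+^2-\frac{3Mr_+^2}{r_+-M}\epsilon^2+\cO(\epsilon^3)\,,
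\end{equation}
and solving it at other latitudes gives Eq.~\eqref{shape}. The first term in Eq.~\eqref{Csplit} is positive for $r>r_+$, so $\beta$ cannot return to $r_+^2$ as $R$ increases. Hence $\beta<r_+^2$ and $\Omega>\Omega_H$ on the whole branch, and $W<0$ at $r=r_+$. Moreover, $W\to+\infty$ at large $r$, and
\begin{equation}
\partial_r^2W=2MaP^2(3r^2-a^2c^2)/\Sigma^3>0\,.
\end{equation}
At each latitude there is thus exactly one root $r_m>r_+$, and $\partial_rW>0$ there. Since $P>0$ and $Q=\Omega(r^2-\beta)>0$, we also have $j>0$ off the axis.

On the outer branch $\beta<-a^2$, so $\Omega<0$. All three terms of $W$ are positive at $r_+$, whereas $\partial_rW=\Omega-2MarP^2/\Sigma^2<\Omega$. Again there is exactly one root. In this case $\partial_rW<0$, and $j=g_{t\varphi}+\Omega g_{\varphi\varphi}<0$ off the axis.

On both branches the root is simple, so $r_m$ is a smooth function of $c^2$. Along the surface, Eq.~\eqref{twist} gives
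\begin{equation}
\frac{\dd}{\dd c}\frac{N^2}{j}=\frac{2c\,\partial_rW}{j^2}\left[\Delta+(1-c^2)\left(\frac{\dd r_m}{\dd c}\right)^2\right].
\end{equation}
Because $j$ and $\partial_rW$ have the same sign, $N^2/|j|$ increases from its positive equatorial value towards the poles. At the poles $N^2=\Delta/\Sigma>0$. Hence $\xi$ is timelike everywhere on the membrane, which completes the proof of (i) and~(ii).

\subsubsection{Anisotropy}

At the equator, the metric of the Killing plane satisfies $\det g_{ij}=-\Delta$ and $\det\partial_rg_{ij}=-4M/r$. The matrix $\frac12g^{ik}\partial_rg_{kj}$ then has trace $(R-M)/\Delta$ and determinant $M/(R\Delta)$. Since $d^2=(R-M)^2-4M\Delta/R$, its eigenvalues are $(R-M\pm d)/(2\Delta)$. Continuity with $a=0$ assigns the lower sign to $e_2$. Using $n=(\sqrt\Delta/R)\partial_r$, we obtain
\begin{equation}
K_{22}=\frac{\sqrt\Delta}{R}\frac{2M}{R(R-M+d)}\,,\qquad K_{11}=\frac{\sqrt\Delta}{R}\left(\frac1R-\frac1\Delta\frac{\dd^2r_m}{\dd\theta^2}\right),
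\end{equation}
where $K_{11}$ is the curvature of the meridian. From $\partial W/\partial(c^2)=-MaQ^2/\Sigma^2$ we get $\dd^2r_m/\dd\theta^2=2MaQ^2/(R^4\partial_rW)$, and therefore
\begin{equation}
8\pi(p_1-p_2)=K_{22}-K_{11}=\frac{\sqrt\Delta}{R}\left[\frac{3M-R-d}{R(R-M+d)}+\frac{2MaQ^2}{R^4\Delta\,\partial_rW}\right].
\end{equation}
For $a\neq0$ one has $|d|<|3M-R|$ and $|d|<R-M$. Both terms in the bracket thus have the sign of $3M-R$, which proves (iii). For small $a$ they are, respectively, $1$ and $2/3$ times $a^2/[R^2(3M-R)]$. This gives Eq.~\eqref{aniso-slow}.

\subsection{Gravitational perturbations}\label{app:pert}

In comoving coordinates the membrane stays at its unperturbed position and the flow remains parallel to $\xi$. Then $\delta n_\mu=\frac12H_{nn}n_\mu$, and Eq.~\eqref{dK} follows by varying $K_{ab}=-n_\mu\Gamma^\mu{}_{ab}$ in coordinates adapted to the surface. The frame stays orthonormal if
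\begin{equation}
\delta u=\tfrac12H_{uu}u\,,\qquad \delta e_A=H_{uA}u-\tfrac12H_{AB}e_B\,. \label{frame}
\end{equation}
Since $K_{uA}=0$ in the background, the frame components of the curvature vary as
\begin{align}
\delta[K(u,u)]&=\delta K_{uu}+K_{uu}H_{uu}\,,\nonumber\\
\delta[K(u,e_A)]&=\delta K_{uA}+K_{uu}H_{uA}\,,\label{dKframe}\\
\delta[K(e_A,e_B)]&=\delta K_{AB}-K_{C(A}H_{B)C}\,.\nonumber
\end{align}
The rate of strain is $\frac12{\cal L}_u\gamma_{ab}$, and ${\cal L}_\xi=-ik$ on the perturbation. Hence
\begin{equation}
\Theta=-\frac{ik}{2N}H_{CC}\,,\qquad \sigma_{AB}=-\frac{ik}{2N}H_{\tf{AB}}\,. \label{rates}
\end{equation}

The elastic stresses derive from an energy function, as in Ref.~\cite{CQ}. Write the perturbed rest-frame metric, in the background frame, as the matrix $\exp(2\varepsilon)$, so that $\varepsilon_{AB}=H_{AB}/2$ to first order. Take the energy per unit unperturbed area to be
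\begin{equation}
{\cal E}=\rho-(p\,\delta_{AB}+\Pi_{AB})\varepsilon_{AB}+\tfrac12\left[(\rho+p)c_s^2-p\right]\varepsilon_{CC}^2\,, \label{energy}
\end{equation}
with background coefficients. To first order, the stress in the frame~\eqref{frame} is $-e^{-\varepsilon_{CC}}\partial{\cal E}/\partial\varepsilon_{AB}$, which reproduces Eq.~\eqref{eos}.

The $(uA)$ components of Eq.~\eqref{junction}, its spatial trace, and its spatial traceless part read
\begin{equation}
K_{uA}=0\,,\qquad -K_{uu}+\tfrac12K_{CC}=8\pi(p-\zeta\Theta)\,,\qquad K_{\tf{AB}}=16\pi\eta\sigma_{AB}-8\pi\Pi_{AB}\,.
\end{equation}
Linearizing them with Eqs.~\eqref{eos}, \eqref{dKframe}, and~\eqref{rates} gives Eqs.~\eqref{BC-M}--\eqref{BC-S}.

The $(uu)$ component is redundant. Once the other components hold, the two sides of Eq.~\eqref{junction} differ by $\varrho\,u_au_b$, with $\varrho$ of first order. The divergence of each side has no component along $u$. On the left this follows from the vacuum Codazzi equation. On the right it holds because the elastic stress derives from ${\cal E}$ and viscous heating is of second order. Thus $k\varrho=0$, and so $\varrho=0$.

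We shall also need the explicit contribution of the displacement. We write it as $X=N\chi\,n+Y_Ae_A$, since a component along $u$ drops out by stationarity. The normal part gives the standard variations
\begin{equation}
H_{ab}=2N\chi K_{ab}\,,\qquad \delta K_{ab}=-D_aD_b(N\chi)+N\chi\left(K_{ac}K^c{}_b-R_{anbn}\right), \label{normal}
\end{equation}
where $D_a$ is the covariant derivative of $h_{ab}$. The tangential part acts on $h_{ab}$ and $K_{ab}$ as a Lie derivative. Its contribution to the left-hand side of Eq.~\eqref{BC-M} is algebraic:
\begin{equation}
-\frac{ik}{N}\left(K_{AB}+K_{uu}\delta_{AB}\right)Y_B=\frac{8\pi ik}{N}\left[(\rho+p)\delta_{AB}+\Pi_{AB}\right]Y_B\,. \label{tangential}
\end{equation}

\subsection{Energy balance}\label{app:flux}

Take the real part of the perturbation in comoving coordinates, with $X^\mu$ cut off away from the membrane. Half of the symplectic current of $H$ and $\partial_tH$ is conserved, and its flux at infinity is the GW energy flux~\cite{HW}. On a timelike surface, the symplectic potential is $\frac1{16\pi}\sqrt{-h}(Kh^{ab}-K^{ab})\delta h_{ab}$, up to orientation, a total variation, and a total divergence~\cite{BY,HarlowWu}. The last two terms do not contribute to the time-averaged flux. Using Eq.~\eqref{junction}, the net incoming flux is the work done on the membrane,
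\begin{equation}
\dot E_{\rm in}-\dot E_{\rm out}=-\frac12\oint\overline{\delta\big(\sqrt{-h}\,T^{ab}\big)\,\partial_tH_{ab}}\;\dd\theta\,\dd\varphi\,,
\end{equation}
where the bar denotes a time average.

The elastic part of $\sqrt{-h}\,T^{ab}$ is the derivative with respect to $h_{ab}$ of $-2\sqrt{-h}\,e^{-\varepsilon_{CC}}{\cal E}$, which is an algebraic function of $h_{ab}$. Its variation is therefore a symmetric, time-independent Hessian acting on $H_{ab}$. It contributes a total time derivative, whose average vanishes.

For the viscous part we use $\sqrt{-h}\,\dd\theta\,\dd\varphi=N\dd A$ and Eq.~\eqref{rates}. The integrand becomes
\begin{equation}
\tfrac14\left(2\eta\,{\cal L}_\xi H_{\tf{AB}}\,\partial_tH_{\tf{AB}}+\zeta\,{\cal L}_\xi H_{CC}\,\partial_tH_{DD}\right)\dd A\,.
\end{equation}
Each product averages to $\omega k/2$ times the squared modulus of the complex amplitude, which gives Eq.~\eqref{flux}. For an ingoing wave with $\epsilon\to0$ and $\eta=\eta_{\rm BH}$, this is the horizon flux of Refs.~\cite{HH,TP}.

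\subsection{Ultracompact limit}\label{app:limit}

We exclude $\omega=0$, integer values of $iw$, the algebraically special frequencies at which $D_\ell=\pm12iM\omega$, and the complex frequencies at which spheroidal eigenvalues coalesce. Up to gauge, each multipole is then the sum of two reconstructed perturbations~\cite{Wald,Chrzanowski,Ori,BGL}. The first is smooth on the future horizon and is in the ingoing radiation gauge, so it is traceless and annihilates the horizon generator. The second has the same properties on the past horizon. We use only these properties, and normalize the amplitudes to be $\cO(1)$ at the membrane.

Introduce $y=x-x(r_m(\theta))$ and $\tilde\varphi=\varphi-\Omega t$. Let $i,j$ run over $(t,y)$ and $I,J$ over $(\theta,\tilde\varphi)$. At bounded $y$, Eq.~\eqref{shape} shows that $r-r_+$ is $\epsilon$ times a smooth function. Thus $\dd r=\cO(\epsilon)$, $N^2$ is of order $\epsilon$, and
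\begin{equation}
g_{ij}=N^2{\rm diag}(-1,1)+\cO(\epsilon^2)\,,\qquad g_{iI}=\cO(\epsilon)\,,\qquad g_{IJ}=\gamma^H_{IJ}(\theta)+\cO(\epsilon)\,,
\end{equation}
where $\gamma^H_{IJ}$ is the metric of a horizon section. These estimates, and those below, also hold after differentiation.

Consider the ingoing perturbation in corotating ingoing coordinates. Its components along the advanced time vanish on the horizon, and its radial components multiply $\dd r$. The outgoing perturbation behaves in the same way by reflection. Consequently,
\begin{equation}
H_{ij}=\cO(\epsilon)\,,\qquad H_{iI}=\cO(\epsilon)\,,\qquad H_{IJ}=H^{\rm in}_{IJ}+H^{\rm out}_{IJ}+\cO(\epsilon)\,, \label{scaling}
\end{equation}
where both leading terms are traceless. A displacement with $\chi=\cO(1)$ and $Y_A=\cO(\epsilon)$ has $X^i=\cO(1)$ and $X^I=\cO(\epsilon)$, so it changes only the $\cO(\epsilon)$ terms in Eq.~\eqref{scaling}.

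For any metric with these scalings, $n^i=\cO(\epsilon^{-1/2})$ and $n^I=\cO(\epsilon^{1/2})$, while the coordinate components of $e_A$ are $\cO(1)$. The formula $K_{ab}=\frac12{\cal L}_ng_{ab}$ then gives
\begin{equation}
K(u,u)=\cO(\epsilon^{-1/2})\,,\qquad K(u,e_A)=\cO(1)\,,\qquad K(e_A,e_B)=\tfrac12e_A^Ie_B^J\,n^i\partial_ig_{IJ}+\cO(\epsilon^{1/2})\,, \label{Kscaling}
\end{equation}
and the same estimates apply to first variations. In the background, $K_{uu}=-\kappa/N+\cO(\epsilon^{1/2})$ and $K_{AB}=\cO(\epsilon^{1/2})$. Multiplying Eq.~\eqref{BC-S} by $2N$, we obtain
\begin{equation}
(\partial_y+ik\nu)\left(H^{\rm in}_{AB}+H^{\rm out}_{AB}\right)=\cO(\epsilon)\,,
\end{equation}
which is Eq.~\eqref{R}.

It remains to show that Eqs.~\eqref{BC-M} and~\eqref{BC-P} give a displacement of the assumed size. Let ${\cal D}_A$ be the covariant derivative along $e_A$, projected orthogonally to $u$. By Eq.~\eqref{Kscaling}, the wave contributes an $\cO(1)$ source to Eq.~\eqref{BC-M}. The same is true of $N$ times Eq.~\eqref{BC-P}, because $8\pi N(\rho+p)c_s^2\simeq\kappa v^2/N^2$ and $H_{CC}=\cO(\epsilon)$.

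The displacement terms follow from Eqs.~\eqref{normal} and~\eqref{tangential}. The frame components of the Kerr Riemann tensor are bounded, and the vorticity of $u$ is $\cO(\epsilon^{1/2})$. To leading order, the $(uu)$ and $(uA)$ components of $D_aD_b(N\chi)$ are therefore $-k^2\chi/N$ and $-ik{\cal D}_A\chi$. The two equations become
\begin{align}
ik\left({\cal D}_A\chi+\frac{\kappa}{N^2}Y_A\right)&=\cO(1)\,,\\
(k^2+\kappa^2)\chi-\frac{\kappa v^2}{N^2}\left({\cal D}_AY_A+NK_{CC}\chi\right)&=\cO(1)\,,
\end{align}
where the right-hand sides are the sources. Eliminating $Y_A$ gives $\mathbb{L}\chi=\cO(1)$, with
\begin{equation}
\mathbb{L}\chi=\frac{v^2}{N^2}{\cal D}_A\left(N^2{\cal D}_A\chi\right)+\left(k^2+\kappa^2-\frac{\kappa v^2K_{CC}}{N}\right)\chi\,. \label{sound}
\end{equation}
The coefficients have finite limits as $\epsilon\to0$ and define an elliptic operator on the sphere. The omitted terms contain at most two derivatives of $\chi$, with coefficients that vanish in the limit. If $\mathbb{L}$ is invertible, the exact equations thus have a unique solution for small $\epsilon$, with $\chi=\cO(1)$ and $Y_A=\cO(\epsilon)$, as required.

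The frequencies at which $\mathbb{L}$ is not invertible are the sound resonances of the membrane. By the analytic Fredholm theorem, they are isolated as soon as $\mathbb{L}$ is invertible for one value of $k$. This is generically so at $k=0$, where $\mathbb{L}-\kappa^2$ is self-adjoint, has discrete spectrum, and scales linearly with $v^2$.

\subsection{Teukolsky amplitudes}\label{app:teuk}

Let $(\mathsf l,\mathsf n,\mathsf m,\bar{\mathsf m})$ be the Kinnersley tetrad and let $\Delta_1=r_+-r_-$. The ingoing part of $\psi_0$ is
\begin{equation}
\psi_0\sim e^{-i\omega t+im\varphi}\sum_\ell B_\ell\,{}_2S_\ell(\theta)\,\Delta^{-2}e^{-ikx}\,,\qquad {}_2S_\ell(\theta)=(-1)^{\ell+m}S_\ell(\pi-\theta)\,.
\end{equation}
For a complex perturbation, $\bar\psi_0$ denotes the scalar obtained by exchanging $\mathsf m$ and $\bar{\mathsf m}$. The equatorial reflection maps $\mathsf m$ to $-\bar{\mathsf m}$ and leaves $\mathsf l$ invariant. Hence $\bar\psi_0$ is obtained from $\psi_0$ by the replacement ${}_2S_\ell\to{\cal P}_\ell S_\ell$.

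We use the Teukolsky-Starobinsky identity in the form of Eq.~(1.25a) of Ref.~\cite{BGL},
\begin{equation}
\mathsf l^4\left(\bar\Gamma^4\psi_4\right)=\tfrac14\mathsf L_{-1}\mathsf L_0\mathsf L_1\mathsf L_2\psi_0-3M\partial_t\bar\psi_0\,,
\end{equation}
where $\mathsf L_s=\partial_\theta+m/\sin\theta-a\omega\sin\theta+s\cot\theta$. The product of angular operators maps ${}_2S_\ell$ to $D_\ell S_\ell$. Near $r_+$ one has $\mathsf l(\Delta^qe^{-ikx})\simeq\Delta_1(q-iw)\Delta^{q-1}e^{-ikx}$, with the factor $e^{-i\omega t+im\varphi}$ understood from now on. Thus
\begin{equation}
(D_\ell+12iM\omega{\cal P}_\ell)B_\ell=4\Delta_1^4\,iw(1+iw)(1-iw)(2-iw)A^{\rm in}_\ell\,. \label{TS}
\end{equation}

The Killing generators of the future and past horizons are $\Delta\mathsf l/(4Mr_+)$ and $\Sigma\mathsf n/(2Mr_+)$, with inaffinities $\kappa$ and $-\kappa$. The linearized evolution equation of their shear~\cite{HH} gives (see also Ref.~\cite{CWC})
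\begin{equation}
\frac{\Delta^2\bar\psi_0}{(4Mr_+)^2}=-\tfrac12({\cal L}_\xi-\kappa){\cal L}_\xi H^{\rm in}_{\bar{\mathsf m}\bar{\mathsf m}}\,,\qquad
\frac{\Sigma^2\psi_4}{(2Mr_+)^2}=-\tfrac12({\cal L}_\xi+\kappa){\cal L}_\xi H^{\rm out}_{\bar{\mathsf m}\bar{\mathsf m}}\,.
\end{equation}
Using ${\cal L}_\xi=-iw\kappa$, $4Mr_+\kappa=\Delta_1$, $\Sigma=\Gamma\bar\Gamma$, and Eq.~\eqref{TS}, we find
\begin{align}
H^{\rm in}_{\bar{\mathsf m}\bar{\mathsf m}}&=-8\Delta_1^2(1-iw)(2-iw)\,e^{-ikx}\sum_\ell\frac{A^{\rm in}_\ell S_\ell}{{\cal P}_\ell D_\ell+12iM\omega}\,,\\
H^{\rm out}_{\bar{\mathsf m}\bar{\mathsf m}}&=\frac{8\,e^{ikx}}{\Delta_1^2\,iw(1-iw)}\left(\frac{\Gamma}{\bar\Gamma}\right)^2\sum_\ell A^{\rm out}_\ell S_\ell\,.
\end{align}
On the membrane, Eq.~\eqref{shape} gives $x=x_R+(2\kappa)^{-1}\ln F+\cO(\epsilon)$. Inserting these expressions in Eq.~\eqref{R} and projecting on $S_\ell$ gives Eqs.~\eqref{BC-Teuk}--\eqref{U}. The $\mathsf m\mathsf m$ component of Eq.~\eqref{R} is the mirror image of this one and adds no condition.

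\section{Static and slowly spinning limits}\label{app:checks}

\subsection{Static objects}

Let $a=0$ and $f=1-2M/r$. An axial perturbation has $\delta g_{tI}=h_0S_I$, $\delta g_{rI}=h_1S_I$, and $Y_I=Y_0S_I$, where $S_I$ is an axial vector harmonic. Equations~\eqref{BC-M} and~\eqref{BC-S} become
\begin{equation}
f(h_0'+i\omega h_1)-f'h_0+i\omega(f'-2f/R)Y_0=0\,,\qquad fh_1=i\nu\omega Y_0\,,
\end{equation}
where a prime denotes $\partial_r$. We substitute $h_1=r\psi/f$ and $h_0=(i/\omega)\partial_x(r\psi)$. The Regge-Wheeler function obeys $\partial_x^2\psi=(V-\omega^2)\psi$, with $V=f(L/r^2-6M/r^3)$ and $L=\ell(\ell+1)$. The result is
\begin{equation}
\frac{\partial_x\psi}{\psi}=-\frac{i\omega}{16\pi\eta}-\frac{R^2V(R)}{2(R-3M)}\,,
\end{equation}
which is the axial condition of Ref.~\cite{MBMP}.

In the polar sector, Eq.~\eqref{sound} with $v^2=1/4$ gives $\mathbb{L}=\omega^2-L/(16M^2)$. Its zeros coincide with those of the denominator of the polar condition of Ref.~\cite{MBMP} at $R=2M$.

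\subsection{First order in the spin}

We set $2M=1$, $\alpha=am$, and $s=2i\omega$, and work to first order in $\alpha$. The axial function of Ref.~\cite{SM} obeys
\begin{equation}
\partial_x^2\psi+\left[\omega^2-\frac{2\alpha\omega}{r^3}-V-\frac{6\alpha f(6r-7)}{L\omega r^6}\right]\psi=0\,.
\end{equation}
Its ultracompact boundary condition is $\partial_x\psi/\psi=-ik/\nu$. In terms of the amplitudes of $e^{\pm ikx}$, this reads $\psi^{\rm out}/\psi^{\rm in}=-\cR e^{-2ikx_R}$. We now convert it to Teukolsky amplitudes without using Appendix~\ref{app:teuk}.

Let ${\cal K}=\omega r^2-\alpha$. Multiply $r\psi$, and $r^2\Delta^{-2}$ times the radial Teukolsky function, by $\exp(i\int{\cal K}\,\dd r/\Delta)$, and call the results $z_1$ and $z_2$. They satisfy $(O_1+\alpha v_1)z_1=0$ and $(O_2+\alpha v_2)z_2=0$, with
\begin{align}
O_1&=\Delta\partial_r^2+(3-2r-2i{\cal K})\partial_r+2-L_*+sr\,,& v_1&=4if-\frac{8\omega}{L}-\frac{6(6r-7)}{L\omega r^4}\,,\\
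O_2&=\Delta\partial_r^2+(1+2r-2i{\cal K})\partial_r-L_*-3sr\,,& v_2&=4if\,,
\end{align}
where $L_*=L-2\alpha\omega(1+4/L)+4i\alpha$. Since $\partial_r^2O_1=O_2\partial_r^2$, in the absence of $v_{1,2}$ one has $z_2=\partial_r^2z_1$. Expanding at $r=1$ then gives
\begin{equation}
\frac{A^{\rm out}}{A^{\rm in}}=-\frac{iw(1-iw)^2(2-iw)}{c_*}\frac{\psi^{\rm out}}{\psi^{\rm in}}\,,\qquad c_*=L_*(L_*-2)-3s+4\alpha\omega\,. \label{ratio}
\end{equation}

We include $v_{1,2}$ by variation of constants. At $\alpha=0$ one has $z_2=e^{i\omega x}(b\phi+rV\psi)/f^2$, where $\phi=\partial_x\psi+i\omega\psi$ and $b=2-3/r+sr$. The conserved Wronskians of the two equations differ by the factor $c_0=L(L-2)-3s$. The difference of the two first-order integrands is a total derivative,
\begin{equation}
\frac{v_2}{f}(b\phi+rV\psi)^2-\frac{c_0fv_1}{r^2}\psi^2=4i\,\partial_x\left(b_1\phi^2+b_2\phi\psi+b_3\psi^2\right),
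\end{equation}
where
\begin{equation}
b_1=sr^2+2r-2-\frac2L+\frac6{Lr}+\frac3{sr^2}\,,\qquad b_2=b^2-sb_1-\partial_xb_1\,,\qquad b_3=(rb-b_1)V-\tfrac12\partial_xb_2\,.
\end{equation}
The boundary term at $r=1$ multiplies the ratio~\eqref{ratio} by
\begin{equation}
1-\frac{4i\alpha\,b_2(1)}{c_0}=1+\frac{8i\alpha}{c_0}\left(1+s+\frac{2s}{L}\right). \label{factor}
\end{equation}

On the other hand, $\int S_\ell^2\cos\theta\,\dd\cos\theta=2m/L$ at $a=0$, and $\lambda=L-2-2\alpha\omega(1+4/L)$ to first order. Equations~\eqref{U} and~\eqref{D} give
\begin{equation}
U_{\ell\ell}=1-\frac{8i\alpha}{L}\,,\qquad D_\ell-3s=c_*-8i\alpha(L-1)\left(1+\frac sL\right).
\end{equation}
Hence $c_*U_{\ell\ell}/(D_\ell-3s)$ equals the factor~\eqref{factor}. The axial condition of Ref.~\cite{SM} is therefore the diagonal part of Eq.~\eqref{BC-Teuk} with ${\cal P}_\ell=-1$. At this order the off-diagonal part couples axial and polar multipoles, and such couplings were dropped in Ref.~\cite{SM}.

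\end{document}
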